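\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}_{\mathbb{A}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Relational Width of First-Order Reducts of Finitely Bounded Homogeneous Structures with Bounded Strict Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a finite domain, $(2,3)$-minimality solves every CSP that local consistency can solve at all. Wrona proved a similar collapse for first-order expansions of liberal finitely bounded homogeneous binary cores with bounded strict width. He asked whether it holds for all reducts of finitely bounded homogeneous structures.

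We show that it does. Suppose that the relations of the ground structure have arity at most $k$, where $k\geq 2$, and that its forbidden substructures have at most $\ell$ elements. Then every first-order reduct with bounded strict width has relational width $(k,\max(k+1,\ell))$. In general neither number can be lowered. For first-order expansions of finitely bounded homogeneous model-complete cores, the same bound already follows from a chain of quasi J\'onsson polymorphisms.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\csp(\B)$ asks whether finitely many constraints, built from the relations of a fixed template $\B$, can be satisfied simultaneously. For finite $\B$ it is in P or NP-complete~\cite{Bulatov,Zhuk}. Many problems in temporal and spatial reasoning need an infinite template. Bodirsky and Pinsker conjectured the same dichotomy for first-order reducts of finitely bounded homogeneous structures, see~\cite{Book}.

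A basic algorithm for such problems enforces local consistency. A template has \emph{relational width} $(k,l)$ if it suffices to look at $l$ variables at a time and to pass on information about $k$ of them. Barto~\cite{Barto} proved that a finite template with some relational width has relational width $(2,3)$. Over infinite domains there is no absolute bound, and one asks for a bound that depends only on the ground structure.

Wrona~\cite{WronaSTACS,WronaLICS} began this study for templates of \emph{bounded strict width}, those for which enough local consistency makes every partial solution extendable. We obtain the optimal general bound for all such templates within the scope of the conjecture.

\subsection{Results}

A structure $\A$ with a finite relational signature is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if the finite structures that embed into it are those omitting a finite set $\mathcal{F}_{\A}$ of forbidden substructures. A \emph{first-order reduct} of $\A$ is a structure on the same domain whose relations are first-order definable in $\A$. It is a \emph{first-order expansion} if it includes the relations of $\A$.

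Throughout, $\A$ is a countable finitely bounded homogeneous structure whose relations have arity at most $k$, where $k\ge2$. We write $\LL$ for the maximum of $k+1$ and the sizes of the structures in $\mathcal{F}_{\A}$.

\paragraph{$k$-ary Cores.} We call $\A$ a \emph{$k$-ary core} if every orbit of $k$-tuples is primitively positively (pp-)definable in $\A$. The homogeneous binary cores of~\cite{WronaLICS} are $2$-ary cores. More generally, $\A$ is a $k$-ary core whenever it is a model-complete core~\cite{Cores}.

\paragraph{The Main Result.}

\begin{theorem}\label{thm:main}
Every first-order reduct of $\A$ with bounded strict width has relational width $(k,\LL)$.
\end{theorem}

This answers the questions at the end of~\cite{WronaLICS}, on non-liberal binary cores, on higher arities and on arbitrary reducts. We derive it from a result with a weaker algebraic hypothesis, defined in Section~\ref{sect:algebra}.

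\begin{theorem}\label{thm:jonsson}
Let $\B$ be a first-order reduct of $\A$ preserved by a chain of quasi J\'onsson operations. Suppose that
\begin{itemize}
\item[(a)] $\A$ is a $k$-ary core and $\B$ is a first-order expansion of $\A$, or
\item[(b)] $\B$ has bounded width.
\end{itemize}
Then $\B$ has relational width $(k,\LL)$.
\end{theorem}

In particular, in case (a) the problem $\csp(\B)$ is in P when the signature of $\B$ is finite.

\paragraph{Example.} Neither number can be lowered in general. Let $\ell>k$, and let $\A$ be the universal homogeneous $k$-uniform hypergraph without $\ell$-cliques, with relations $E$ for edges and $N$ for non-edges. Here $\LL=\ell$. Imposing both $E$ and $N$ on $k$ variables gives an unsatisfiable instance that is $(k-1,l)$-minimal for all $l\geq k-1$. Requiring any $\ell-1$ out of $\ell$ variables to form a clique gives one that is $(k,\ell-1)$-minimal.

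To see that $\A$ has bounded strict width, take a finite substructure $F$ and $m>k\binom{\ell}{k}$. In $F^m$, identify each tuple that is constant outside one coordinate with the constant tuple. Any $\binom{\ell}{k}$ edges or non-edges of the quotient are preserved by some coordinate projection. So the quotient maps to $\A$ by a homomorphism fixing $F$. Such local near-unanimity operations give bounded strict width~\cite{BD}.

\paragraph{Outline.} The arguments of~\cite{WronaLICS,NP,NPW} show that a certain graph of implications is acyclic. This is false in general, already for two disjoint infinite cliques~\cite{WronaLICS}. We describe the cycles instead.
\begin{itemize}
\item Information that survives many passes around a cycle of constraints can be carried by one variable at a time (Section~\ref{sect:chains}). It is therefore visible in the binary projections of the instance (Section~\ref{sect:patterns}).
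\item So an instance can be narrowed down along a whole strongly connected component of implications. This proves Theorem~\ref{thm:jonsson}(a) (Section~\ref{sect:expansions}).
\item In a reduct the orbits of $\A$ need not be pp-definable, and narrowing may stop too early. We treat the orbits as colours, build a sparse Ramsey instance, and prove that it has a solution (Section~\ref{sect:reducts}).
\end{itemize}

\subsection{Related Work}

Wrona proved Theorem~\ref{thm:main} for first-order expansions of homogeneous graphs~\cite{WronaSTACS} and of \emph{liberal} binary cores~\cite{WronaLICS}, which forbid no structures of size $3,4,5$ or $6$. Further classes of expansions were treated in~\cite{NP,WronaDJ}. The closest earlier result is due to Nagy, Pinsker and Wrona.

\begin{theorem}[\cite{NPW}]
If $\A$ is $k$-neoliberal and has finite duality, then every first-order expansion of $\A$ preserved by a chain of quasi J\'onsson operations has relational width $(k,\LL)$.
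\end{theorem}

A $k$-neoliberal structure is in particular a $k$-ary core with a $(k-1)$-transitive automorphism group. Finite duality already fails for $(\mathbb{Q};<)$. Theorem~\ref{thm:jonsson}(a) keeps only the assumption of being a core, and Theorem~\ref{thm:main} drops that as well. Bounds under a different hypothesis, the existence of suitable canonical polymorphisms, are given in~\cite{MNPW}.

Patterns and the use of J\'onsson operations come from the finite-domain work of Barto and Kozik~\cite{BKCD,BK,Barto}. Proposition~\ref{prop:patterns} is a version of their Prague property for tuples of variables. Lemma~\ref{lem:sparse} adapts the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, in the iterated form of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}; see also~\cite{HK}. Sparse instances whose long paths impose no constraint were used for width lower bounds in~\cite{AD,CZ}.

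\section{Preliminaries}

\subsection{Structures under consideration}

The structure $\A$ and its reducts are \emph{$\omega$-categorical}: they have finitely many orbits of tuples of each length. We include finite structures in this notion. Such a structure is a \emph{model-complete core} if every endomorphism agrees on each finite set with an automorphism. Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical model-complete core~\cite{Cores}. A first-order expansion of a $k$-ary core $\A$ is a model-complete core, because its endomorphisms preserve the orbits of $k$-tuples and hence are embeddings of $\A$.

We compose binary relations from left to right and write $RS$ for the composition. A relation $R$ is \emph{idempotent} if $RR=R$.

\subsection{CSP, Widths and Minimality}

An \emph{instance} $\I$ over $\B$ has a finite set $\V$ of variables and finitely many \emph{constraints}. A constraint is a pp-definable set $C$ of assignments on a non-empty subset of $\V$, its \emph{scope}. We allow all pp-definable relations because consistency algorithms produce them. The instance is \emph{non-trivial} if no constraint is empty.

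\begin{definition}
An instance is \emph{$(k,l)$-minimal} if every set of at most $l$ variables lies in some scope, and any two constraints have the same projection to every set of at most $k$ common variables. The structure $\B$ has \emph{relational width} $(k,l)$ if every non-trivial $(k,l)$-minimal instance has a solution.
\end{definition}

We say that $\B$ has \emph{bounded width} if the CSP of every finite set of pp-definable relations is solvable by local consistency, that is, in Datalog. For finite signatures this is the usual notion~\cite{Book}. We use only the following consequence~\cite{BD}.
\begin{itemize}
\item[(W)] For every finite set of pp-definable relations there is $w_0$ such that every unsatisfiable instance over these relations receives a homomorphism from an unsatisfiable instance of treewidth at most $w_0$.
\end{itemize}

A \emph{face} is a non-empty set of at most $k$ variables. A \emph{selection} picks a tuple $t_C\in C$ from each constraint. Let $\chi$ be a colouring of the assignments on faces. A selection is \emph{$\chi$-coherent} if $\chi(t_C|_u)=\chi(t_{C'}|_u)$ whenever the face $u$ lies in the scopes of $C$ and $C'$. The next observation is standard, compare~\cite{WronaLICS,MNPW,NP}.

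\begin{observation}\label{obs:assemble}
Let $\I$ be a $(k,\LL)$-minimal instance over a first-order reduct of $\A$. If $\I$ has a selection that is coherent for the colouring by orbits of $\Aut(\A)$, then $\I$ has a solution.
\end{observation}

\begin{proof}
Declare an atomic formula of $\A$, possibly an equality, to hold of some variables if it holds under some $t_C$ defined on them. By coherence the choice of $C$ does not matter. Any $k+1\ge3$ variables lie in a common scope, so the declared equality is an equivalence relation compatible with the declared relations. Every substructure of the quotient with at most $\LL$ elements embeds into $\A$ through some $t_C$. Hence the quotient embeds into $\A$. By homogeneity, the resulting assignment restricts on the scope of each $C$ to a tuple in the orbit of $t_C$, so it is a solution.
\end{proof}

\subsection{The universal-algebraic approach}\label{sect:algebra}

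Ternary operations $J_1,\dots,J_n$, with $n$ odd, form a \emph{chain of quasi J\'onsson operations} if for some unary operation $e$ and all $x,y$,
\begin{gather*}
J_1(x,x,y)=e(x),\qquad J_i(x,y,x)=e(x),\qquad J_n(x,y,y)=e(y),\\
J_i(x,y,y)=J_{i+1}(x,y,y)\quad\text{for odd } i<n,\\
J_i(x,x,y)=J_{i+1}(x,x,y)\quad\text{for even } i.
\end{gather*}

An $\omega$-categorical structure has bounded strict width if and only if it has an oligopotent quasi near-unanimity polymorphism~\cite{BD}. This is a polymorphism $f$ of arity at least $3$ satisfying $f(x,\dots,x,y,x,\dots,x)=f(x,\dots,x)$ for every position of $y$, such that $x\mapsto f(x,\dots,x)$ agrees on each finite set with an automorphism. It yields a chain of quasi J\'onsson polymorphisms~\cite[Section~6.9]{Book}.

From now on, $\D$ is an $\omega$-categorical model-complete core preserved by a chain of $n$ quasi J\'onsson operations. A \emph{pp-relation} is a relation pp-definable in $\D$ with finitely many parameters. We also allow a coordinate to range over the classes of a pp-definable equivalence relation on a pp-definable set. The definability requirement then refers to the preimage, and polymorphisms act on the classes. We use two facts.
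\begin{itemize}
\item[(F1)] Over a fixed finite set of parameters there are finitely many pp-relations with given coordinates. In particular, every pp-relation $R\subseteq C\times C$ has an idempotent power.
\item[(F2)] Given finitely many pp-relations and elements, we may assume that the $J_i$ preserve these relations and that $e$ fixes these elements.
\end{itemize}
The first is $\omega$-categoricity. For the second, compose the $J_i$ with an automorphism that inverts $e$ on the given elements and on the parameters.

\section{Chains of Relations}\label{sect:chains}

We begin with the usual computation behind J\'onsson absorption. The letters $a_i,b_i,c_i,y_i$ stand for tuples.

\begin{lemma}\label{lem:switch}
Let $Q_1,\dots,Q_n$ be pp-relations. Suppose that each $Q_i$ contains
\[(a_{i-1},a_i,c_i),\quad (b_{i-1},b_i,c_i),\quad (a_{i-1},b_i,*),\quad (b_{i-1},a_i,*),\]
where each $*$ is some tuple. Then there are $y_0=a_0,y_1,\dots,y_n=b_n$ with $(y_{i-1},y_i,c_i)\in Q_i$ for all $i$.
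\end{lemma}

\begin{proof}
Use (F2). For odd $i$, apply $J_i$ to the first, third and second tuple, in this order. This gives
\[\bigl(J_i(a_{i-1},a_{i-1},b_{i-1}),\ J_i(a_i,b_i,b_i),\ c_i\bigr)\in Q_i.\]
For even $i$, apply it to the first, fourth and second tuple. This gives
\[\bigl(J_i(a_{i-1},b_{i-1},b_{i-1}),\ J_i(a_i,a_i,b_i),\ c_i\bigr)\in Q_i.\]
By the identities these tuples fit together, starting at $a_0$ and ending at $b_n$.
\end{proof}

The next lemma lets us pass from single variables to tuples.

\begin{lemma}\label{lem:two}
Let $D\subseteq D_1\times D_2$ be a pp-relation with projections $D_1,D_2$, and let $\eta_j$ be the equivalence on $D$ of having the same $j$-th component. Let $R\subseteq D^2$ be an idempotent pp-relation with both projections equal to $D$. If $(R\eta_1)^{m-1}R=(R\eta_2)^{m-1}R=D^2$ for some $m$, then $R=D^2$.
\end{lemma}

\begin{proof}
A \emph{walk} is a sequence in $D$ whose consecutive entries are $R$-related. Its \emph{trace} is the sequence of its first components. Since $RR=R$ and both projections of $R$ are $D$, non-empty subsequences of traces are traces. For the same reason, a trace can be extended at either end and between any two entries. The traces of a given length form a pp-relation. Put $h=nm$.

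\emph{Step 1. If the walks $\sigma_0,\dots,\sigma_h$ and $\tau_0,\dots,\tau_h$ have the same trace, then some walk with this trace leads from $\sigma_0$ to $\tau_h$.}

Let $Q(y_0,y_m,(x_1,x'_1,\dots,x_m,x'_m))$ be defined by
\[\exists y_1\dots\exists y_{m-1}\ \bigwedge_{i=1}^m R\bigl((x_i,y_{i-1}),(x'_i,y_i)\bigr).\]
By the hypothesis on $\eta_2$, every pair in $D_2^2$ extends to a tuple of $Q$. Apply Lemma~\ref{lem:switch} with all $Q_i=Q$. Take for $a_i$ and $b_i$ the second components of $\sigma_{im}$ and $\tau_{im}$. Take for $c_i$ the part of the trace from position $(i-1)m$ to position $im$, with its inner entries doubled. The witnesses for the resulting tuples form the required walk.

\emph{Step 2. Every non-empty finite sequence over $D_1$ is a trace.}

Let $M(j)$ be the statement that a sequence of length at least $j$ is a trace whenever all its blocks of $j$ consecutive entries are traces. By Step~1, two walks whose traces overlap in $h+1$ entries can be joined without changing the traces. This gives $M(h+2)$ by induction on the length. We show that $M(j+1)$ implies $M(j)$ for $j\ge1$. The statement $M(1)$ is our claim.

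It suffices to prove that if $w$ has length $j-1$ and $cw$, $wd$ are traces, then $cwd$ is a trace. Put
\[Z=\{z: wz\text{ is a trace}\},\qquad \Gamma=\{(z,z'): wzz'\text{ is a trace}\}.\]
Both projections of $\Gamma$ equal $Z$. We claim that $\Gamma^h=Z^2$. Let $Q'(z_0,z_m,(w_1,\dots,w_m))$, with each $w_i$ of length $j-1$, say that there are $z_1,\dots,z_{m-1}$ for which all $w_iz_{i-1}z_i$ are traces. By the hypothesis on $\eta_1$, and since traces extend to the left, every pair in $D_1^2$ extends to a tuple of $Q'$. Setting all $w_i$ to $w$ gives $\Gamma^m$. For $z,z'\in Z$ take two $\Gamma$-paths with $h$ steps, one starting at $z$ and one ending at $z'$. Lemma~\ref{lem:switch}, applied to every $m$-th entry of these paths, gives $(z,z')\in\Gamma^h$.

Now suppose that $cwz$ is a trace and $(z,z')\in\Gamma$. Then $cwzz'$ is a trace by $M(j+1)$, and hence so is $cwz'$. Some $z\in Z$ makes $cwz$ a trace, and a $\Gamma$-path leads from it to $d$. Thus $cwd$ is a trace.

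\emph{Step 3.} Let $s,t\in D$. Take two walks with $h$ steps, one starting at $s$ and one ending at $t$. By Step~2, the concatenation of their traces is the trace of a walk $\rho_0,\dots,\rho_{2h+1}$. By Step~1, there are walks from $s$ to $\rho_h$ and from $\rho_{h+1}$ to $t$. Hence $(s,t)\in R$.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $p=(C_0,\gamma_1,C_1,\dots,\gamma_r,C_r)$ with $r\ge1$, in which the $C_i$ are non-empty pp-relations. Each \emph{gate} $\gamma_i$ is a non-empty set of equations between a coordinate of $C_{i-1}$ and a coordinate of $C_i$. Two tuples \emph{match} if they satisfy these equations. We require that every tuple of $C_{i-1}$ matches some tuple of $C_i$, and conversely.
\end{definition}

A \emph{passage} through $p$ is a sequence of tuples $t_i\in C_i$ in which consecutive tuples match. Let $R_p\subseteq C_0\times C_r$ be the set of pairs of ends of passages. Its projections are $C_0$ and $C_r$. The chain is \emph{closed at} $C$ if $C_0=C_r=C$, and then $p^N$ denotes its $N$-fold repetition. A \emph{thinning} of a chain replaces each gate by a non-empty subset. A chain is \emph{thin} if all its gates are singletons.

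\begin{proposition}\label{prop:chains}
Let $p$ be a chain closed at $C$, and let the pp-relation $\Theta\supseteq R_p$ be an equivalence on $C$. Suppose that for some $N$ every thin thinning $q$ of $p^N$ satisfies $\Theta\subseteq R_q$. Then $R_p^M=\Theta$ for all large $M$.
\end{proposition}

\begin{proof}
Since $\Theta R_p=\Theta$, it suffices to show that the idempotent power of $R_p$ is $\Theta$.

First let $\Theta=C^2$, and suppose that the claim fails. Consider the thinnings of powers of $p$ whose relation is idempotent and different from $C^2$. By (F1) one of them, say $p'$, has a maximal relation $E=R_{p'}$. Choose a thinning $q$ of $(p')^N$ with $ER_qE=E$ and with as few equations as possible. If $q$ were thin, then $R_q=C^2$ and so $E=C^2$. Hence some gate $\gamma$ of $q$ splits into two non-empty parts.

Let $D\subseteq D_1\times D_2$ be the set of tuples of values at $\gamma$, split in the same way. Cutting the chain $p'qp'$ at $\gamma$ gives relations $P\subseteq C\times D$ and $P'\subseteq D\times C$ with full projections and with
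\[PP'=E,\qquad EP=P,\qquad P'E=P'.\]
So $R=P'P$ is idempotent with both projections $D$.

Keeping only the $j$-th part of $\gamma$ turns the relation of $p'qp'$ into $E_j=P\eta_jP'$. By the choice of $q$ we have $E_j\supsetneq E$. Also $E_j=EE_j\subseteq E_jE_j$, so the idempotent power of $E_j$ strictly contains $E$. By maximality it is $C^2$. Thus for large $M$ and $j=1,2$,
\[(R\eta_j)^MR=P'E_j^MP=D^2.\]
Lemma~\ref{lem:two} gives $R=D^2$. Then $E=EE=PRP'=C^2$, a contradiction.

Now let $\Theta$ be arbitrary. Fix a class $K$ and a tuple $s_0\in K$. Restrict each relation of $p$ to the tuples reachable from $K$ along $p$. The result is a chain $p_K$ closed at $K$. We show that every thin thinning of $p_K^{nN}$ has relation $K^2$.

Cut the corresponding thinning of $p^{nN}$ into thinnings $q_1,\dots,q_n$ of $p^N$. Let $Q_i(s,s',c)$ say that there is a passage through $q_i$ from $s$ to $s'$ whose $j$-th tuple, for each $j$, is reachable from the $\Theta$-class of $c_j$ along the corresponding initial part of $p$. For $s,s'\in K$ this holds with some $c$, by the hypothesis. With $c=(s_0,\dots,s_0)$ it describes the passages within the restricted relations. Apply Lemma~\ref{lem:switch} to two passages through $p_K^{nN}$, one with a prescribed start and one with a prescribed end. It shows that the thinning has relation $K^2$.

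By the first case, $K^2\subseteq R_p^M$ for all large $M$. So the idempotent power of $R_p$ contains $K^2$ for every class $K$, and equals $\Theta$.
\end{proof}

\section{Patterns in Minimal Instances}\label{sect:patterns}

Let $\I$ be a non-trivial $(k,k+1)$-minimal instance over $\D$. For a face $u$, let $\I_u$ be the common projection of the constraints to $u$. We add all $\I_u$ to $\I$ as constraints, which affects neither minimality nor solutions. We write $\I_x$ and $\I_{xy}$ for the unary and binary projections, with $\I_{xx}$ the equality on $\I_x$.

\paragraph{Graphs of an instance.} For non-empty $X\subseteq\V$, the graph $G_X$ has the vertices $(x,a)$ with $x\in X$ and $a\in\I_x$. It joins $(x,a)$ to $(y,b)$ if $(a,b)\in\I_{xy}$. Let $t$ be a tuple of a constraint whose scope meets $X$. The vertices $(x,t(x))$ with $x\in X$ lie in one component of $G_X$, which we denote by $[t]_X$.

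\begin{observation}\label{obs:thin}
There is a number $\Delta$ with the following property. Let $x_0,x_r\in X$, and suppose that the sequence $x_1,\dots,x_{r-1}$ can be cut into $\Delta$ pieces that each contain all variables of $X$. Then $\I_{x_0x_1}\cdots\I_{x_{r-1}x_r}$ contains every $(a,b)$ such that $(x_0,a)$ and $(x_r,b)$ lie in the same component of $G_X$.
\end{observation}

\begin{proof}
By $\omega$-categoricity, the diameters of the components of all $G_X$ are bounded by some $\Delta\geq 1$. The variables along a shortest path from $(x_0,a)$ to $(x_r,b)$ form a subsequence of $x_0,\dots,x_r$. Inserting the other variables only enlarges the composition. Indeed, any three variables lie in a common scope, so $\I_{xz}\subseteq\I_{xy}\I_{yz}$.
\end{proof}

Taking all $x_i$ in $X$, we see that lying in the same component of $G_X$ is pp-definable.

A \emph{pattern} is a chain of constraints of $\I$ in which every gate requires agreement on a face contained in both adjacent scopes. We identify the gate with this face. A \emph{transversal} of a pattern is a set of variables that meets all its gates.

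\begin{proposition}\label{prop:patterns}
Let $p$ be a pattern closed at $C$. Let $\Theta_p$ relate $s,t\in C$ if $[s]_X=[t]_X$ for every transversal $X$ of $p$. Then $R_p\subseteq\Theta_p$, and $R_p^M=\Theta_p$ for all large $M$.
\end{proposition}

\begin{proof}
For a transversal $X$, the component $[\cdot]_X$ is constant along every passage. This gives the inclusion.

We check the hypothesis of Proposition~\ref{prop:chains} with $N=2^{|\V|}(\Delta+2)$. In a thin thinning $q$ of $p^N$, the variables kept in each copy of $p$ form a transversal. Some transversal $X$ arises from at least $\Delta+2$ copies. Let $(s,t)\in\Theta_p$. Follow a passage through $p^N$ from $s$ up to a gate in the first of these copies. Follow another one backwards from $t$ to a gate in the last of them. The two values reached lie in $[s]_X=[t]_X$. Observation~\ref{obs:thin} connects them through $q$, so $(s,t)\in R_q$.
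\end{proof}

\section{FO-Expansions of $k$-ary Cores}\label{sect:expansions}

\begin{proof}[Proof of Theorem~\ref{thm:jonsson}(a)]
We take $\D=\B$. Let $\I$ be a non-trivial $(k,\LL)$-minimal instance. We argue by induction on the total number of orbits in its constraints. If every $\I_u$ is a single orbit, then any selection is coherent and Observation~\ref{obs:assemble} applies.

Otherwise consider the following variant of the implication graph of~\cite{WronaLICS}. Its vertices are the pairs $(u,B)$, where $u$ is a face and $\emptyset\ne B\subsetneq\I_u$ is pp-definable. There is an arc from $(u,B)$ to $(v,B')$ if
\[B'=\{t|_v: t\in C,\ t|_u\in B\}\]
for some constraint $C$ whose scope contains $u\cup v$. The graph is finite, and it is non-empty because orbits are pp-definable. Choose a strongly connected component that no arc leaves. Every vertex has a loop, so there is a closed walk $(u_0,B_0),\dots,(u_r,B_r)$ with $r\geq 1$ through all vertices of this component. Let $C_1,\dots,C_r$ witness its arcs, and form the closed pattern
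\[p=(\I_{u_0},u_0,C_1,u_1,\I_{u_1},u_1,C_2,\dots,u_r,\I_{u_r}).\]

For a tuple $t$ of a constraint whose scope contains some $u_i$, let $\inv(t)$ be the family of the $[t]_X$ over all transversals $X$ of $p$. Then $\inv(t)=\inv(t|_{u_i})$. Hence the set $\Lambda=\{\inv(t):t\in B_i\}$ does not depend on $i$. The rotation of $p$ that starts at $\I_{u_i}$ carries $B_i$ onto itself. So Proposition~\ref{prop:patterns} gives
\[B_i=\{t\in\I_{u_i}:\inv(t)\in\Lambda\}.\]

Replace every constraint $C$ whose scope contains some $u_i$ by
\[C'=\{t\in C:\inv(t)\in\Lambda\}.\]
For \emph{every} $u_i$ in the scope we have $C'=\{t\in C:t|_{u_i}\in B_i\}$. Thus $C'$ is non-empty and pp-definable, and its projection to $u_i$ is $B_i$. Its projection to a face $v$ that is not among the $u_i$ is all of $\I_v$, since otherwise an arc would leave the component. The new instance is therefore non-trivial, $(k,\LL)$-minimal and smaller. By induction it has a solution, which also solves $\I$.
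\end{proof}

\section{FO-Reducts}\label{sect:reducts}

We keep $\D$ and $\I$ as in Section~\ref{sect:patterns}. Our goal is the following Ramsey-type statement, in which the colours need not be definable.

\begin{proposition}\label{prop:ramsey}
If $\D$ satisfies \emph{(W)}, then $\I$ has a $\chi$-coherent selection for every colouring $\chi$ with finitely many colours.
\end{proposition}

\subsection{Lifts}

We build new instances from copies of the constraints of $\I$. By Proposition~\ref{prop:patterns}, the components $[t]_X$ are the information that can travel far, so we give them variables of their own.

A \emph{sort} is a non-empty set $X\subseteq\V$. An \emph{atom} of sort $X$ is a variable ranging over the components of $G_X$. These form a pp-definable quotient of $\I_x$ for any $x\in X$, and for $X=\{x\}$ they are just the elements of $\I_x$. A \emph{cell} of type $C$, where $C$ is a constraint of $\I$, has one atom of each sort $X$ that meets the scope of $C$. It requires the values of these atoms to be the $[t]_X$ for a single $t\in C$.

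\begin{definition}
A \emph{lift} is a finite set of cells such that two cells with the same atom of sort $X$ have the same atom of every sort $Y\supseteq X$. If the former atom is $a$, we write $a^Y$ for the latter and call it a \emph{coarsening} of $a$.
\end{definition}

In a solution, the value of $a^Y$ is the component of $G_Y$ containing the value of $a$. A lift \emph{defines}, on any tuple of its atoms, the projection of its set of solutions. Subsets of a lift are \emph{sublifts}. Homomorphisms of lifts preserve sorts and map cells to cells of the same type.

Let $u$ be a face in the scope of the type of a cell. The atoms of the cell whose sorts meet $u$ form a cell of type $\I_u$, called its \emph{$u$-side}. To \emph{glue} two disjoint lifts is to identify a $u$-side in one with a $u$-side in the other. A \emph{tree} is a lift obtained from single cells by repeated gluing. A lift is \emph{foldable} if it has a homomorphism to a tree.

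\begin{observation}\label{obs:trees}
\begin{enumerate}
\item Every foldable lift has a solution.
\item Let $d,d'$ be atoms of a tree, of sorts $X\ni x$ and $Y\ni y$. There is a pattern $p$ from $\I_x$ to $\I_y$ such that the tree defines on $(d,d')$ the relation $\{([s]_X,[t]_Y):(s,t)\in R_p\}$.
\item Foldability is preserved by gluing and by disjoint unions. It is also preserved by joining two disjoint lifts along one atom and its coarsenings.
\end{enumerate}
\end{observation}

\begin{proof}
A solution of a tree is a choice of tuples for its cells that agree across each gluing. By minimality, such a choice on a subtree extends to the whole tree. This gives the first item.

Let $d$ lie in a cell whose scope contains $z\in X$. We may glue on a cell of type $\I_{\{z,x\}}$ and then a cell of type $\I_x$, which contains $d$. Do the same for $d'$. The path of gluings between the two new cells is the pattern required in the second item.

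The third item is clear for gluing. For the other two operations, enlarge both target trees as above and glue them along cells of type $\I_x$.
\end{proof}

\subsection{Transitive Relations Defined by Foldable Lifts}

A homomorphism to a tree may identify atoms. We first show that such identifications do not make additional information travel far.

\begin{lemma}\label{lem:atoms}
Let $a,a'$ be atoms of sort $X$ in a foldable lift $\Psi$, and suppose that the relation $S$ defined on $(a,a')$ is transitive. Call a sort $Y\supseteq X$ \emph{shared} if $a^Y=a'^Y$. Then $S$ relates any two components of $G_X$ that lie in the same component of $G_Y$ for every shared $Y$.
\end{lemma}

\begin{proof}
Let $\tau$ be a homomorphism from $\Psi$ to a tree $T$, and let $\Sigma$ be the set of solutions of $T$. Put $b=\tau(a)$ and $b'=\tau(a')$, and fix $x\in X$. The relation $S$ contains $S_0=\{(\sigma(b),\sigma(b')):\sigma\in\Sigma\}$. By Observation~\ref{obs:trees}, $S_0$ is the image of $R_p$ for a pattern $p$ closed at $\I_x$. By Proposition~\ref{prop:patterns}, $R_p^{-1}$ is contained in a power of $R_p$. Hence $S_0^{-1}\subseteq S$, and $S$ is reflexive.

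For a set $W$ of atoms of $T$, let $\eta_W$ be the equivalence on $\Sigma$ of agreeing on $W$. For a non-shared sort $Y\supseteq X$, let $W_Y$ consist of the atoms of $T$ whose sorts are not contained in $Y$. Suppose that $(\sigma,\sigma')\in\eta_{W_Y}$. Evaluate the atoms of $\Psi$ that have $a^Y$ as a coarsening by $\sigma\circ\tau$, and all other atoms by $\sigma'\circ\tau$. This assignment agrees with $\sigma\circ\tau$ on the cells containing $a^Y$, and with $\sigma'\circ\tau$ on all other cells. So it is a solution, and $(\sigma(b),\sigma'(b'))\in S$. Using $S_0^{-1}\subseteq S$, we get $(\sigma(b),\sigma'(b))\in S$. By transitivity, the same holds for all pairs $(\sigma,\sigma')$ in the join
\[\vartheta=\eta_{\{b\}}\vee\bigvee_{Y\text{ non-shared}}\eta_{W_Y}.\]

The equivalences on $\Sigma$ that are pp-relations form a lattice, by (F1). It is distributive by J\'onsson's argument~\cite{Jonsson} and (F2). Indeed, let $(\sigma,\sigma')\in\alpha$, and let $\sigma=\sigma_0,\dots,\sigma_r=\sigma'$ be a path of $\beta$-steps and $\gamma$-steps. All $J_i(\sigma,\sigma_j,\sigma')$ lie in the $\alpha$-class of $\sigma$, and they connect $\sigma$ to $\sigma'$ by $\beta$-steps and $\gamma$-steps. Consequently $\vartheta$ is the intersection of the equivalences
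\[\vartheta'=\eta_{\{b\}}\vee\bigvee_{Y\text{ non-shared}}\eta_{\{w_Y\}}\]
over all choices of $w_Y\in W_Y$.

Fix such a choice, and let $U$ be the union of the sorts of $b$ and of the $w_Y$. It is contained in no non-shared sort, so it is shared. For $s\in\I_x$, let $\kappa(s)$ be the $\vartheta'$-class of the solutions with $\sigma(b)=[s]_X$. It remains to show that $[s]_U=[s']_U$ implies $\kappa(s)=\kappa(s')$.

For each $y\in U$ choose an atom $d$ among $b$ and the $w_Y$ whose sort contains $y$. Let $p_y$ be the pattern from $\I_x$ to $\I_y$ given by Observation~\ref{obs:trees} for $(b,d)$. Going forth and back along $p_y$ preserves $\kappa$, because $\eta_{\{d\}}\subseteq\vartheta'$. Doing so for all $y\in U$ in turn gives a closed pattern with a gate $\{y\}$ for each $y\in U$. All its transversals contain $U$, so Proposition~\ref{prop:patterns} completes the proof.
\end{proof}

\begin{lemma}\label{lem:tuples}
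Let $y,y'$ be tuples of distinct atoms of a foldable lift $\Psi$, with the same sequence of sorts and each closed under coarsening. Suppose that every atom common to both, called a \emph{hub}, has the same position in both. Suppose also that the relation $R$ defined on $(y,y')$ is transitive, with both projections equal to $D$. Then $R$ relates any two tuples of $D$ that agree on the hubs.
\end{lemma}

\begin{proof}
We may assume that $y$ is non-empty. Consider the closed chain $p=(R,\gamma,R)$, where $\gamma$ equates the second half of one tuple with the first half of the next. Let $\Theta\supseteq R_p$ be agreement on the hubs. We check the hypothesis of Proposition~\ref{prop:chains}.

A thin thinning of $p^N$ keeps one position at each gate. Colour a pair of gates by their positions and by the binary relation that the thinning defines between them. For large $N$, Ramsey's theorem and (F1) give a monochromatic triple. So two gates keep the same position $i$, and the relation $S$ between them is idempotent.

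The relation $S$ is defined by a row of copies of $\Psi$, each joined to the next along one atom and its coarsenings. This row is foldable by Observation~\ref{obs:trees}. If its two end atoms share the sort $Y$, then in the first copy $y[i]^Y$ is a coarsening of an atom of $y'$, and hence a hub.

Take two $\Theta$-related tuples of $R$. Follow a passage through $p^N$ forwards from the first and one backwards from the second. At the two gates we reach tuples $s,s'\in D$ that agree on the hubs. So $s[i]$ and $s'[i]$ lie in the same component of $G_Y$ for every shared $Y$. Lemma~\ref{lem:atoms} gives $(s[i],s'[i])\in S$, as required.

Thus $R_p^M=\Theta$ for some $M\ge2$. Two tuples of $D$ that agree on the hubs are therefore related by $R^{M-1}\subseteq R$.
\end{proof}

\subsection{Lifts of Bounded Branchwidth}

The \emph{boundary} of a set $S$ of cells of a lift consists of the atoms that occur both in $S$ and outside $S$. It is closed under coarsening. A lift has \emph{branchwidth} at most $w$ if its cells can be placed at the leaves of a rooted binary tree so that the cells below any node have a boundary of size at most $w$. This property passes to sublifts.

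\begin{lemma}\label{lem:branch}
For every $w$ there is $L$ with the following property. If a lift $\Phi$ has branchwidth at most $w$ and all its sublifts with at most $L$ cells are foldable, then $\Phi$ has a solution.
\end{lemma}

\begin{proof}
We prove the following claim by induction on the size of a sublift $\Psi$ of $\Phi$. For every set $Z$ of at most $2w$ atoms of $\Psi$, some sublift of $\Psi$ with at most $L$ cells contains $Z$ and defines the same relation on $Z$ as $\Psi$ does. The lemma follows by taking $\Psi=\Phi$ and $Z=\emptyset$, since foldable lifts have solutions.

Let $\Psi$ have more than $L$ cells, and mark at most $2w$ cells that cover $Z$. It suffices to delete some unmarked cells without changing the relation on $Z$. A branch of the binary tree gives more than $\log_2L$ strictly nested sets of cells with boundaries of size at most $w$. The set of marked cells inside them changes at most $2w$ times.

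Choose $L$ large enough, in terms of $w$ and $\I$ only. Ramsey's theorem and (F1) then give sets $S_0\subsetneq\dots\subsetneq S_5$ containing the same marked cells, with boundaries enumerated by $y_0,\dots,y_5$, such that the following do not depend on $i<j$:
\begin{itemize}
\item the sequences of sorts of $y_i$ and $y_j$;
\item the pairs of positions at which $y_i$ and $y_j$ have the same atom;
\item the relation $R$ consisting of those values of $(y_i,y_j)$ that extend to an assignment satisfying $S_j\setminus S_i$.
\end{itemize}
Then $RR=R$. If $y_i[a]=y_j[b]$ for all $i<j$, then $y_1[a]=y_2[b]=y_0[a]=y_1[b]$, so $a=b$. Hence the $y_i$ have certain \emph{hubs} in common, at fixed positions, and are otherwise disjoint.

Let $D$ be the set of tuples with both an $R$-predecessor and an $R$-successor. Since $RR=R$, the relation $R\cap D^2$ is transitive with both projections $D$. We claim that it relates any two tuples of $D$ that agree on the hubs. An atom of $y_1$ or $y_2$ that does not occur in $S_3\setminus S_0$ is a hub on which $R$ only demands equality, so we may ignore such atoms. On the remaining atoms of $(y_1,y_2)$, the proper sublift $S_3\setminus S_0$ defines $R\cap D^2$. By induction, so does a sublift with at most $L$ cells. That sublift is foldable, and Lemma~\ref{lem:tuples} gives the claim.

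Now delete $S_3\setminus S_2$. A solution of the remaining lift gives values $s_i$ to the $y_i$ with $s_0\,R\,s_1\,R\,s_2$ and $s_3\,R\,s_4\,R\,s_5$. The tuples $s_1,s_4$ lie in $D$ and agree on the hubs. So $s_1\,R\,s_4$, and hence $s_0\,R\,s_5$. The restriction of the solution to the cells outside $S_5\setminus S_0$ therefore extends to a solution of $\Psi$. These cells include the marked ones, so the relation on $Z$ is unchanged.
\end{proof}

\subsection{Sparse Ramsey Lifts}

Fix a colouring $\chi$ with finitely many colours. Consider a lift that contains all sides of its cells. A \emph{coherent selection} for it picks $t_c\in C$ for each cell $c$ of type $C$, so that $\chi(t_c|_u)=\chi(t_f)$ whenever $f$ is the $u$-side of $c$. We call $\chi(t_f)$ the colour of $f$. Every solution yields a coherent selection.

\begin{lemma}\label{lem:sparse}
For every $L\ge1$ there is a lift $\Phi_L$ containing its sides such that
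\begin{itemize}
\item[(i)] if $\Phi_L$ has a coherent selection, then so does $\I$;
\item[(ii)] every sublift of $\Phi_L$ with at most $L$ cells is foldable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_1$ have one atom of each sort and one cell for each constraint of $\I$. Now let $L\ge2$, and let $e_1,\dots,e_r$ be the sides of $\Phi=\Phi_{L-1}$. We build lifts $\Psi_0,\dots,\Psi_r$ containing their sides, each with a homomorphism $\pi$ to $\Phi$, and put $\Phi_L=\Psi_r$. The lift $\Psi_0$ consists of disjoint copies of the cells of $\Phi$, each together with its sides. It is foldable.

Given $\Psi=\Psi_{i-1}$, let $F$ be the set of its sides that $\pi$ maps to $e=e_i$. Write $f^X$ for the atom of sort $X$ in a side $f$. A \emph{line} is a map $\lambda:F\to F^N$ in which each coordinate $\lambda_j$ is either constant or the identity. Coordinates of the second kind are \emph{moving}, and there must be at least one. By the Hales--Jewett theorem~\cite{HJ}, we can choose $N$ so that every colouring of $F^N$ by the colours of $\chi$ is constant on the image of some line.

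For each line $\lambda$ take a copy $\Psi^\lambda$ of $\Psi$. In it, rename each atom $f^X$ with $f\in F$ to
\[(\lambda_1(f)^X,\dots,\lambda_N(f)^X),\]
and call these atoms \emph{central}. Give all other atoms names that are used in no other copy. This renaming is well defined and injective. Let $\Psi_i$ be the union of the copies. They share only central atoms, whose coarsenings are computed coordinatewise in every copy. So $\Psi_i$ is a lift. The copies of $\pi$ combine to a homomorphism, which sends central atoms of sort $X$ to $e^X$.

\emph{Proof of (i).} Each point of $F^N$ determines a side of $\Psi_i$. Given a coherent selection for $\Psi_i$, restrict it to the copy belonging to a monochromatic line. This is a coherent selection for $\Psi_{i-1}$ in which all sides over $e_i$ have the same colour. Do this for $i=r,\dots,1$. We obtain a coherent selection for $\Psi_0$ in which the colour of a side depends only on its image under $\pi$. It yields one for $\Phi$, and hence one for $\I$.

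\emph{Proof of (ii).} We use induction on $i$. Let $\Gamma\subseteq\Psi_i$ have at most $L$ cells, and partition it into non-empty parts $\Gamma^\lambda\subseteq\Psi^\lambda$. If $j$ is moving for $\lambda$, then the isomorphism $\Psi^\lambda\to\Psi$ sends each central atom to its $j$-th entry. So the parts for which a fixed $j$ is moving map jointly to $\Psi$.

Suppose that $L\ge3$, and choose $j$ moving for a largest part. Call a part $\Gamma^\lambda$ \emph{constant} if $\lambda_j$ is constant, say with value $f_\lambda$. Let $\Gamma_0\subseteq\Psi$ consist of the image of the non-constant parts together with the sides $f_\lambda$. It has at most $L$ cells, so it is foldable by induction. For a constant part put $\Gamma_\lambda=\pi(\Gamma^\lambda)\cup\{e\}\subseteq\Phi$. It has at most $\lfloor L/2\rfloor+1\le L-1$ cells, so it is foldable as well. Glue a disjoint copy of each $\Gamma_\lambda$ to $\Gamma_0$, identifying $e$ with $f_\lambda$. The result is foldable. Each part of $\Gamma$ maps to it, and all these maps send a central atom to its $j$-th entry. So they combine, and $\Gamma$ is foldable.

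For $L=2$, the only remaining case is $\Gamma=\{c,c'\}$ with $c\in\Psi^\lambda$ and $c'\in\Psi^\mu$, where no coordinate is moving for both lines. Let $f$ be the value of $\mu$ at a moving coordinate of $\lambda$, and let $f'$ be the value of $\lambda$ at a moving coordinate of $\mu$. Let $\bar c,\bar c'\in\Psi$ be the originals of $c,c'$. An atom of sort $X$ common to $c$ and $c'$ corresponds to $f^X$ in $\bar c$ and to $f'^X$ in $\bar c'$. So $\Gamma$ maps to the gluing of disjoint copies of $\{\bar c,f\}$ and $\{\bar c',f'\}$ along $f$ and $f'$. Both are foldable by induction.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Proposition~\ref{prop:ramsey}]
There are finitely many types of cells. Representing components by elements of $\D$, we may regard lifts as instances over a fixed finite set of pp-definable relations. Let $w_0$ be given by (W), and put $w=2^{|\V|}(w_0+1)$. Take $L$ from Lemma~\ref{lem:branch} and $\Phi_L$ from Lemma~\ref{lem:sparse}. It suffices to show that $\Phi_L$ has a solution.

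If it has none, then some unsatisfiable set of cells of treewidth at most $w_0$ maps homomorphically to $\Phi_L$. Attach each cell as a leaf to a bag containing its atoms, and duplicate bags to make the tree binary. All resulting boundaries have size at most $w_0+1$.

We turn this set of cells into a lift $\Phi$. Whenever two cells share an atom of sort $X$, identify their atoms of each sort $Y\supseteq X$. Then $\Phi$ is unsatisfiable, and it still maps to $\Phi_L$ because $\Phi_L$ is a lift. Every new boundary atom is a coarsening of an old one, so $\Phi$ has branchwidth at most $w$. Its sublifts with at most $L$ cells map to foldable sublifts of $\Phi_L$, and so are foldable. This contradicts Lemma~\ref{lem:branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jonsson}(b)]
Let $\D$ be the model-complete core of $\B$, with homomorphisms $g:\D\to\B$ and $h:\B\to\D$. The operations $h(J_i(g(x),g(y),g(z)))$ form a chain of quasi J\'onsson polymorphisms of $\D$. The two structures satisfy the same pp-sentences, so $\D$ satisfies (W).

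If a pp-formula $\varphi$ implies a pp-formula $\psi$ in $\B$, then it does so in $\D$. Indeed, $\varphi(t)$ gives $\varphi(g(t))$, then $\psi(g(t))$, and then $\psi(hg(t))$. Finally, $hg$ agrees with an automorphism on $t$.

Take a non-trivial $(k,\LL)$-minimal instance over $\B$, and interpret the pp-definitions of its constraints in $\D$. By the above, the result $\I$ is again non-trivial and $(k,\LL)$-minimal. Colour an assignment $t$ on a face by the orbit of $g(t)$ under $\Aut(\A)$. Proposition~\ref{prop:ramsey} gives a coherent selection for $\I$. Its image under $g$ is a selection for the original instance that is coherent for orbits. Observation~\ref{obs:assemble} yields a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A reduct with bounded strict width has an oligopotent quasi near-unanimity polymorphism, and hence a chain of quasi J\'onsson polymorphisms. The former preserves all pp-definable relations, so the reduct has bounded width~\cite{BD}. Theorem~\ref{thm:jonsson}(b) applies.
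\end{proof}

\section{Future Work}

Theorem~\ref{thm:main} settles the question for bounded strict width. For quasi J\'onsson operations one case remains open: do they imply bounded width for every first-order reduct of a finitely bounded homogeneous structure? By Theorem~\ref{thm:jonsson}(b), the bound $(k,\LL)$ would then follow. Our argument uses bounded width only once, to pass from $\Phi_L$ to a lift of bounded branchwidth.

\end{document}
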